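\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathscr{D}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{Journ\'e's theorem and the $L\log L$ endpoint without doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B30, 60G42}
\keywords{Product singular integrals, non-doubling measures, Calder\'on--Zygmund decomposition, Journ\'e's lemma.}

\begin{abstract}
Let $\mu$ be a product of upper doubling measures, for instance of measures of polynomial growth. We prove that every singular integral of Journ\'e type which is bounded on $L^2(\mu)$ is bounded on $L^p(\mu)$ for $1<p<\infty$, in any number of parameters. In two parameters we also prove the optimal endpoint estimate, from $L\log L$ to weak $L^1$. The proofs rest on a rectangular version of the Calder\'on--Zygmund decomposition that L\'opez-S\'anchez, Martell and Parcet introduced for arbitrary measures.
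\end{abstract}

\maketitle

\section{Introduction}

A singular integral which is bounded on $L^2$ is also of weak type $(1,1)$ and bounded on $L^p$ for $1<p<\infty$. This theorem of Calder\'on and Zygmund has been extended in two directions. The first concerns kernels that are singular in several groups of variables separately. After the work of R.~Fefferman and Stein \cite{FS} on convolution operators, Journ\'e \cite{J1} identified the general class and proved that $L^2$ boundedness still implies $L^p$ boundedness. His covering lemma \cite{J2} led to Hardy space estimates, see R.~Fefferman \cite{F2} and Pipher \cite{P}. The weak type $(1,1)$ fails already for the double Hilbert transform. In two parameters its substitute is
\begin{equation}\label{eq:end}
\mu\{|Tf|>\lambda\}\le C\,\Phi_\lambda(f),\qquad
\Phi_\lambda(f)=\int\frac{|f|}{\lambda}\log\Big(e+\frac{|f|}{\lambda}\Big)\,d\mu .
\end{equation}
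Estimates of this kind are due to R.~Fefferman \cite{F1} for Lebesgue measure, and to Cowling, Lee, Li and Pipher \cite{CLLP} on products of stratified groups.

The second direction removes the doubling condition. Nazarov, Treil and Volberg \cite{NTV} and Tolsa \cite{T} showed that in one parameter a polynomial upper bound for the measure of balls is enough. Hyt\"onen \cite{H} later isolated the more general notion of an upper doubling measure.

The two directions were brought together by Hyt\"onen and Martikainen \cite{HM}. They proved a bi-parameter $T1$ theorem for products of upper doubling measures, and developed a covering lemma and a product $\mathrm{BMO}$ theory for them. The conclusion of their theorem is boundedness on $L^2(\mu)$. As far as we know, the next step has remained open:
\begin{quote}
\em Does an $L^2(\mu)$ bounded product singular integral, over a product of non-doubling measures, satisfy the $L^p(\mu)$ estimates and the endpoint estimate \eqref{eq:end}?
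\end{quote}
For tensor products one just iterates the one-parameter theory. We answer the question for general operators in Journ\'e's class.
\begin{itemize}
\item \emph{Two parameters.} The estimate \eqref{eq:end} holds, and a logarithmic Dini condition on the kernels suffices (Theorem \ref{thm:end}). The logarithm in \eqref{eq:end} cannot be weakened.
\item \emph{Any number of parameters.} The operator is bounded on $L^p(\mu)$ for $1<p<\infty$ (Theorem \ref{thm:Lp}). It also satisfies Hardy space and $\mathrm{BMO}$ estimates for a filtration adapted to $\mu$.
\end{itemize}
We do not obtain the optimal weak type estimate in three or more parameters.

The usual route to \eqref{eq:end} discards a union of enlarged rectangles. It relies on the fact that a moderate loss in measure buys a moderate decay of the tails. Without doubling this trade is not available, because the next relevant cube may be arbitrarily heavier than the given one.

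Our way around this comes from L\'opez-S\'anchez, Martell and Parcet \cite{LMP}. In their decomposition, which is related to Gundy's \cite{G}, each stopping cube $Q$ contributes the term
\[
\big(\av{f}_Q-\av{f}_{\wh Q}\big)\,\beta_Q,\qquad
\beta_Q=1_Q-\frac{\mu(Q)}{\mu(\wh Q)}\,1_{\wh Q},
\]
where $\wh Q$ is the parent of $Q$. These terms are summable in $L^1$, so the parents never have to be discarded. The price is that the good part is no longer bounded. Conde-Alonso and Parcet \cite{CP} applied this idea to one-parameter singular integrals, using the doubling cells of David and Mattila \cite{DM} as a filtration. We use the same filtration in each variable.

We expand $f$ in tensor products of the functions $\beta_Q$. The rectangles not contained in an exceptional set form the good part. The remaining ones are sorted by the way in which their ancestors leave that set:
\begin{itemize}
\item near an \emph{edge} of the set, the coefficients are summable in one variable with values in a Hardy space of the other;
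\item near a \emph{corner}, the coefficients are absolutely summable.
\end{itemize}
An inclusion--exclusion identity then shows that, outside the enlarged exceptional set, the operator sees only edges and corners. The use of successive enlargements goes back to \cite{J2,P}, see also \cite{CLMP}. The splitting by level sets of the square function goes back to Chang and R.~Fefferman \cite{CF}.

Section \ref{sec:main} contains the definitions and the statements, and Section \ref{sec:proofs} contains the proofs. In Section \ref{sec:further} we record the $\mathrm{BMO}$ estimate and discuss optimality.

\section{Main results}\label{sec:main}

We start with the decomposition, which requires no geometry. Let $(X_i,\mu_i)$, $1\le i\le d$, be finite measure spaces, with product $(X,\mu)$. Suppose that each $X_i$ carries a \emph{filtration}: a sequence $\dd_0=\{X_i\},\dd_1,\dots$ of nested countable partitions into sets of positive measure. Their members are called \emph{cubes}. A cube remembers its generation, and maximality of cubes refers to the resulting tree.

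We write $Q^{(k)}$ for the $k$-th ancestor of $Q$ and $\wh Q=Q^{(1)}$. Whenever an ancestor appears in a sum or a definition, only cubes having that ancestor are considered. The average over $Q$ in the corresponding variable is $\av{\cdot}_Q$.

Let $\mathrm E^i_m$ be the conditional expectation onto $\dd_m$ in the variable $x_i$. Put $\mathrm E^i_{-1}=0$ and $\mathrm D^i_m=\mathrm E^i_m-\mathrm E^i_{m-1}$. For $Q\in\dd_m$ let $\beta_Q=\mathrm D^i_m1_Q$. This is the function displayed in the Introduction if $m\ge1$, and it equals $1$ if $m=0$.

A \emph{rectangle} is a product of cubes $R=I_1\times\dots\times I_d$, and $\beta_R=\beta_{I_1}\otimes\dots\otimes\beta_{I_d}$. If its sides have generations $m_1,\dots,m_d$, let $c_R=c_R(f)$ be the value on $R$ of $\mathrm D^1_{m_1}\cdots\mathrm D^d_{m_d}f$. These products are mutually orthogonal projections, so for any scalars $a_R$,
\begin{equation}\label{eq:bessel}
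\Big\|\sum_Ra_R\beta_R\Big\|_{L^2(\mu)}^2\le\sum_R|a_R|^2\mu(R).
\end{equation}
For $a=(a_R)$ we set
\[
s(a)=\Big(\sum_R|a_R|^21_R\Big)^{1/2},\qquad \|a\|_{t^1}=\int_Xs(a)\,d\mu .
\]
The same notation is used for any subset of the variables. The square function of $f$ is $Sf=s(c(f))$.

We fix a large integer $N$ and use only cubes of generation at most $N$. No constant will depend on $N$. A set or function is \emph{$N$-measurable} if it is measurable with respect to the rectangles whose sides all have generation $N$. If $f\in L^2(\mu)$ is $N$-measurable, then
\[
f=\sum_Rc_R\beta_R,\qquad \|Sf\|_2=\|f\|_2 .
\]
For an $N$-measurable set $E$, let $\wt E\supset E$ be the union of the rectangles $R$ with $\mu(R\cap E)>\mu(R)/2$. Given $\Omega_0$, we always write $\Omega_{j+1}=\wt\Omega_j$.

When $d=2$ and $k,l\ge1$, the \emph{edges} of $\Omega_0$ are the families
\begin{align*}
\mathcal E^1_k&=\{I\times J\subset\Omega_0:\ I^{(k)}\times J\not\subset\Omega_1\},\\
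\mathcal E^2_l&=\{I\times J\subset\Omega_0:\ I\times J^{(l)}\not\subset\Omega_1\}.
\end{align*}
The family of \emph{corners} $\mathcal C_{k,l}$ consists of the rectangles $I\times J\subset\Omega_0$ with $I^{(k)}\times J^{(l)}\not\subset\Omega_2$ which belong to both or to neither of $\mathcal E^1_k$ and $\mathcal E^2_l$.

\begin{theorem}\label{thm:CZ}
Let $d=2$, let $f\in L^2(\mu)$ be $N$-measurable and let $\lambda>0$. There is an $N$-measurable set $\Omega_0$ with $\mu(\Omega_0)\lesssim\Phi_\lambda(f)$ such that the decomposition
\[
f=g+b,\qquad g=\sum_{R\not\subset\Omega_0}c_R\beta_R,\qquad b=\sum_{R\subset\Omega_0}c_R\beta_R
\]
has the following properties, with absolute constants.
\begin{enumerate}
\item[(a)] $\|g\|_{L^2(\mu)}^2\lesssim\lambda^2\,\Phi_\lambda(f)$.
\item[(b)] For every $k\ge1$,
\[
\sum_I\mu_1(I)\,\big\|(c_{I\times J})_{J:\,I\times J\in\mathcal E^1_k}\big\|_{t^1(X_2)}\lesssim k\,\lambda\,\Phi_\lambda(f).
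\]
The symmetric estimate holds for $\mathcal E^2_k$.
\item[(c)] For every $k,l\ge1$,
\[
\sum_{R\in\mathcal C_{k,l}}|c_R|\,\mu(R)\lesssim k\,l\,\lambda\,\Phi_\lambda(f).
\]
\end{enumerate}
\end{theorem}

We turn to the operators. A Borel measure $\mu_i$ on $\R^{n_i}$ is \emph{upper doubling} if there are a positive function $\Lambda_i(x,r)$, nondecreasing in $r$, and a constant $C_\Lambda$ such that
\begin{gather*}
\mu_i(B(x,r))\le\Lambda_i(x,r),\qquad \Lambda_i(x,2r)\le C_\Lambda\Lambda_i(x,r),\\
\Lambda_i(x,r)\le C_\Lambda\Lambda_i(y,r)\quad\text{if }|x-y|\le r .
\end{gather*}
The last condition is a harmless normalization \cite{HYY}. The main example is $\Lambda_i(x,r)=Cr^{\alpha_i}$, which gives the measures of polynomial growth.

Fix a bounded nondecreasing function $\omega\ge0$ on $(0,1]$. A kernel $K(x,y)$, defined for $x\ne y$ in $\R^{n_i}$ and with values in a normed space, is \emph{standard with constant $A$} if
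\[
\|K(x,y)\|\le\frac{A}{\Lambda_i(x,|x-y|)},\qquad
\|K(x,y)-K(x,y')\|\le\frac{A\,\omega\big(|y-y'|/|x-y|\big)}{\Lambda_i(x,|x-y|)},
\]
the second inequality being required when $2|y-y'|\le|x-y|$.

\begin{definition}\label{def:J}
Let $H$ be a separable Hilbert space. For $\sigma\subset\{1,\dots,d\}$ write $\mu_\sigma=\prod_{i\in\sigma}\mu_i$. We define normed spaces $\CZ_\sigma(H)$ recursively, starting from $\CZ_\emptyset(H)=H$, whose elements act on scalars by multiplication.

For $\sigma\neq\emptyset$, a bounded operator $T:L^2(\mu_\sigma)\to L^2(\mu_\sigma;H)$ belongs to $\CZ_\sigma(H)$ if the following holds for every $i\in\sigma$. There is a strongly measurable standard kernel $K_i$ with values in $\CZ_{\sigma\setminus\{i\}}(H)$ such that
\[
T(\varphi\otimes u)(x_i,\cdot)=\int\varphi(y_i)\,K_i(x_i,y_i)u\;d\mu_i(y_i)
\]
for all compactly supported $\varphi\in L^2(\mu_i)$, all $u\in L^2(\mu_{\sigma\setminus\{i\}})$ and almost every $x_i\notin\operatorname{supp}\varphi$. The norm $\|T\|_{\CZ}$ is the sum of the $L^2$ operator norm and the best constants of the kernels $K_i$.
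\end{definition}

We write $\CZ$ for $\CZ_{\{1,\dots,d\}}(\mathbb C)$. For Lebesgue measure and $\omega(t)=t^\delta$, the operators with $T,T^*\in\CZ$ are the Calder\'on--Zygmund operators on product spaces of Journ\'e \cite{J1}. As in his theorem, boundedness on $L^2$ is part of the hypothesis.

\begin{theorem}\label{thm:end}
Let $\mu=\mu_1\times\mu_2$ be a product of two upper doubling measures and assume that
\[
\int_0^1\omega(t)\log\frac et\,\frac{dt}t<\infty .
\]
If $\|T\|_{\CZ}\le1$, then for every $f\in L^2(\mu)$ and $\lambda>0$,
\[
\mu\{|Tf|>\lambda\}\le C\int\frac{|f|}{\lambda}\log\Big(e+\frac{|f|}{\lambda}\Big)\,d\mu .
\]
\end{theorem}

\begin{theorem}\label{thm:Lp}
Let $\mu$ be a product of $d\ge1$ upper doubling measures and assume that
\[
\int_0^1\omega(t)\Big(\log\frac et\Big)^{1/2}\frac{dt}t<\infty .
\]
If $\|T\|_{\CZ}\le1$, then $\|Tf\|_{L^p(\mu)}\le C_p\|f\|_{L^p(\mu)}$ for $1<p\le2$ and $f\in L^2(\mu)\cap L^p(\mu)$. If also $\|T^*\|_{\CZ}\le1$, the same holds for all $1<p<\infty$.
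\end{theorem}

In both theorems the constants depend only on $d$, the dimensions $n_i$, $C_\Lambda$, $\omega$ and $p$. The same is true of all implicit constants below.

\section{Proofs of the main results}\label{sec:proofs}

We use the following classical facts, valid for every filtration; see \cite{HNVW}. Let
\[
M_if=\sup_m\mathrm E^i_m|f|,\qquad S_if=\Big(\sum_m|\mathrm D^i_mf|^2\Big)^{1/2}.
\]
Both operators are of weak type $(1,1)$ and bounded on $L^p$ for $1<p<\infty$, also for Hilbert-valued $f$. Moreover, $M_i$ is bounded on $L^p(\ell^2)$ for $1<p<\infty$.

The maximal operator over rectangles satisfies $M\le M_1\cdots M_d$. Hence, by iteration, $M$ is bounded on $L^p$ and on $L^p(\ell^2)$, and $S$ is bounded on $L^p$, for $1<p<\infty$. In particular $\mu(\wt E)\lesssim\mu(E)$.

\subsection{Two lemmas on rectangles}

Single out a variable $x_i$, and write $x=(x_i,x')$ and $\mu=\mu_i\times\mu'$. For an $N$-measurable set $E$, a cube $I$ of $X_i$ and $k\ge1$, put
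\[
E_I=\{x':I\times\{x'\}\subset E\},\qquad W_k(E,I)=E_I\setminus E_{I^{(k)}}.
\]
Part (iii) of the next lemma is the $L^1$ estimate of \cite{LMP} for the terms $\beta_Q$, carried $k$ generations below the stopping cubes.

\begin{lemma}\label{lem:slice}
The following statements hold.
\begin{enumerate}
\item[(i)] $\sum_I1_{I\times W_k(E,I)}\le k\,1_E$.
\item[(ii)] Let $P$ be a rectangle in the variables $x'$ with $I^{(k)}\times P\not\subset\wt E$. Then $E_{I^{(k)}}$ covers at most half of $P$. If also $I\times P\subset E$, then $W_k(E,I)$ covers at least half of $P$.
\item[(iii)] If $G\ge0$ is $N$-measurable and $\{M_iG>1\}\subset E$, then
\[
\sum_I\mu_i(I)\int_{W_k(E,I)}\big(\av G_I+\av G_{\wh I}\big)\,d\mu'\le2k\int_EG\,d\mu+\mu(E).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x'$ and let $\{Q_j\}$ be the maximal cubes with $Q_j\times\{x'\}\subset E$. If $x'\in W_k(E,I)$, then $I^{(t)}=Q_j$ for some $j$ and some $0\le t<k$. For fixed $t$ these cubes $I$ are pairwise disjoint. This proves (i).

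For fixed $t$, the sum of $\mu_i(I)\av G_I$ over these cubes is at most $\int_{\bigcup Q_j}G\,d\mu_i$. If $t\ge1$, the same bound holds for the sum of $\mu_i(I)\av G_{\wh I}$, since the distinct parents are disjoint and lie in $\bigcup Q_j$. If $t=0$, then $\wh I\times\{x'\}\not\subset E$, so $\av G_{\wh I}\le1$. In that case the sum is at most $\mu_i(\bigcup Q_j)$. Integrating in $x'$ gives (iii).

In (ii), the set $E$ covers at most half of $I^{(k)}\times P$ and contains $I^{(k)}\times E_{I^{(k)}}$. This is the first claim. The second follows because $P\subset E_I$.
\end{proof}

We write $\sh\mathcal R$ for the union of a family $\mathcal R$ of rectangles.

\begin{lemma}\label{lem:split}
Let $\|a\|_{t^1}<\infty$, and let $W$ be a set covering at least half of every $R$ with $a_R\ne0$. These rectangles can be partitioned into families $\mathcal R_j$ such that
\[
\sum_j\mu(\sh\mathcal R_j)^{1/2}\Big(\sum_{R\in\mathcal R_j}|a_R|^2\mu(R)\Big)^{1/2}\lesssim\int_Ws(a)\,d\mu .
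\]
In particular, $\|a\|_{t^1}\lesssim\int_Ws(a)\,d\mu$.
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$ put $O_j=W\cap\{s(a)>2^j\}$. Let $\mathcal R_j$ consist of the $R$ with $a_R\neq0$ and
\[
\mu(R\cap O_j)>\mu(R)/4\ge\mu(R\cap O_{j+1}).
\]
Since $s(a)\ge|a_R|$ on $R$, these families form a partition. The $L^2$ bound for $M$ gives $\mu(\sh\mathcal R_j)\lesssim\mu(O_j)$. The set $W\setminus O_{j+1}$ covers at least a quarter of each $R\in\mathcal R_j$, so
\[
\sum_{R\in\mathcal R_j}|a_R|^2\mu(R)\le4\int_{(\sh\mathcal R_j)\cap W\setminus O_{j+1}}s(a)^2\,d\mu\lesssim4^j\mu(O_j).
\]
The first claim follows from $\sum_j2^j\mu(O_j)\lesssim\int_Ws(a)\,d\mu$. The second follows from the first by the triangle and Cauchy--Schwarz inequalities.
\end{proof}

\subsection{A Calder\'on--Zygmund decomposition for rectangles}

\begin{proof}[Proof of Theorem \ref{thm:CZ}]
By homogeneity we take $\lambda=1$, and we write $\Phi=\Phi_1(f)$. Let
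\[
G_1=S_2f+M_2f,\qquad G_2=S_1f+M_1f .
\]
The weak type $(1,1)$ and $L^2$ bounds give
\[
\mu\{G_i>t\}\lesssim\frac1t\int_{|f|>t}|f|\,d\mu+\frac1{t^2}\int_{|f|\le t}|f|^2\,d\mu .
\]
Integrating against $\min\{t,1\}\,dt$, we obtain
\begin{equation}\label{eq:G}
\int\min\{G_i,G_i^2\}\,d\mu\lesssim\Phi .
\end{equation}

Next, $Sf=S_1F$ for the $\ell^2$-valued function $F=(\mathrm D^2_mf)_m$, and $|F|=S_2f$. Apply the weak type bound for $S_1$ to $F1_{\{|F|>1\}}$ and the $L^2$ bound to $F1_{\{|F|\le1\}}$. By \eqref{eq:G},
\begin{equation}\label{eq:S}
\int\min\{1,Sf\}^2\,d\mu\lesssim\int\min\{|F|,|F|^2\}\,d\mu\lesssim\Phi .
\end{equation}

We define
\[
\Omega=\{Sf>1\}\cup\{M_1G_1>1\}\cup\{M_2G_2>1\},\qquad \Omega_0=\wt\Omega .
\]
Since $\mu\{M_iG_i>1\}\lesssim\int_{G_i>1/2}G_i\,d\mu$, the estimates \eqref{eq:G} and \eqref{eq:S} show that $\mu(\Omega_2)\lesssim\mu(\Omega)\lesssim\Phi$. Hence also $\int_{\Omega_2}G_1\,d\mu\lesssim\Phi$. Lemma \ref{lem:slice}(iii) now yields, for $E=\Omega_0$ and for $E=\Omega_1$,
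\begin{equation}\label{eq:key}
\sum_I\mu_1(I)\int_{W_k(E,I)}\big(\av{G_1}_I+\av{G_1}_{\wh I}\big)\,d\mu_2\lesssim k\,\Phi .
\end{equation}

If $R\not\subset\Omega_0$, then $\Omega$ covers at most half of $R$. Thus \eqref{eq:bessel} and \eqref{eq:S} give
\[
\|g\|_2^2\le2\int_{X\setminus\Omega}(Sf)^2\,d\mu\lesssim\Phi,
\]
which is (a).

To prove (b), fix $I$. By Lemma \ref{lem:slice}(ii), the set $W_k(\Omega_0,I)$ covers at least half of every $J$ with $I\times J\in\mathcal E^1_k$. By Minkowski's inequality,
\[
\Big(\sum_J|c_{I\times J}|^21_J\Big)^{1/2}=S_2\big(\av f_I-\av f_{\wh I}\big)\le\av{G_1}_I+\av{G_1}_{\wh I}.
\]
Lemma \ref{lem:split} in the variable $x_2$ and \eqref{eq:key} give the estimate for $\mathcal E^1_k$. The estimate for $\mathcal E^2_k$ follows by symmetry.

For (c), consider first the corners that belong to both $\mathcal E_k^1$ and $\mathcal E_l^2$. For fixed $I$, their sides $J$ satisfy $J\subset(\Omega_0)_I$ and $J^{(l)}\not\subset(\Omega_0)_I$. So at most $l$ of them contain any given point. By Cauchy--Schwarz, the sum of $|c_{I\times J}|\mu_2(J)$ over them is at most $l^{1/2}$ times the $t^1$ norm in (b). Their total contribution is therefore $\lesssim k\,l^{1/2}\Phi$.

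It remains to treat the corners that belong to neither edge. They satisfy
\[
I^{(k)}\times J\subset\Omega_1,\qquad I\times J^{(l)}\subset\Omega_1,\qquad I^{(k)}\times J^{(l)}\not\subset\Omega_2 .
\]
Fix $I$ and let $\mathcal J$ be the family of the corresponding sides $J$. Put
\[
V=(\Omega_1)_{I^{(k)}},\qquad W=W_k(\Omega_1,I),\qquad h=\av{|f|}_I+\av{|f|}_{\wh I}.
\]
Then $|c_{I\times J}|\le\av h_J+\av h_{\wh J}$ and $M_2h\le\av{G_1}_I+\av{G_1}_{\wh I}$. In view of \eqref{eq:key}, part (c) will follow from
\begin{equation}\label{eq:inner}
\sum_{J\in\mathcal J}\mu_2(J)\big(\av h_J+\av h_{\wh J}\big)\lesssim l\int_WM_2h\,d\mu_2 .
\end{equation}

Call a cube of $X_2$ \emph{heavy} if $V$ covers more than half of it. Every $J\in\mathcal J$ lies in $V$ and is heavy. By Lemma \ref{lem:slice}(ii), neither $J^{(l)}$ nor any of its ancestors is heavy, and $W$ covers at least half of $J^{(l)}$. Let $U$ be the union of the cubes $J^{(l)}$ with $J\in\mathcal J$. Summing over the maximal ones, we get
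\[
\int_Uh\,d\mu_2\le2\int_WM_2h\,d\mu_2 .
\]

Let $\mathcal H$ consist of the cubes of $\mathcal J$ and those of their parents that are heavy. All members of $\mathcal H$ lie in $U$. Each is a maximal heavy cube or lies fewer than $l$ generations below one. So at most $l$ members of $\mathcal H$ contain any given point. The terms $\av h_J$ in \eqref{eq:inner}, together with the terms $\av h_{\wh J}$ with $\wh J$ heavy, thus contribute at most
\[
2\sum_{Q\in\mathcal H}\int_Qh\,d\mu_2\le2l\int_Uh\,d\mu_2\le4l\int_WM_2h\,d\mu_2 .
\]

Finally, let $\mathcal J'$ be the family of $J\in\mathcal J$ whose parent is not heavy. These are maximal cubes of $V$, hence pairwise disjoint. For $J\in\mathcal J'$ we have $\wh J\subset J^{(l)}\subset(\Omega_1)_I$, so $W$ covers at least half of $\wh J$. If $\av h_{\wh J}>t$, then $\wh J\subset\{M_2h>t\}$. Passing to the maximal cubes among such parents,
\[
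\sum_{J\in\mathcal J':\ \av h_{\wh J}>t}\mu_2(J)\le2\,\mu_2\big(W\cap\{M_2h>t\}\big).
\]
Integration in $t$ bounds the remaining terms by $2\int_WM_2h\,d\mu_2$. This proves \eqref{eq:inner}.
\end{proof}

\subsection{A filtration adapted to the measure}\label{sub:filt}

Restrict each $\mu_i$ to a closed ball and compress $T$ to the product of these balls. By induction on $d$, this does not increase $\|T\|_{\CZ}$. Letting the balls grow and using Fatou's lemma, we see that it suffices to prove Theorems \ref{thm:end} and \ref{thm:Lp} for compactly supported measures. After a dilation we may assume that each support has diameter less than $1$.

We need the following theorem of David and Mattila \cite[Theorem 3.2]{DM}; see also \cite[Section 2]{AT}. Let $\nu$ be a Radon measure on $\R^n$ with compact support $Z$, and let $C_0>1$ and $A_0>5000C_0$. There are nested Borel partitions $\mathscr P_t$, $t\ge0$, of $Z$, and balls $B_P=B(z_P,r_P)$ centered in $Z$, such that for $P\in\mathscr P_t$,
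\[
A_0^{-t}\le r_P\le C_0A_0^{-t},\qquad Z\cap B_P\subset P\subset28B_P .
\]
Moreover, each cell $P$ is either \emph{doubling}, meaning that $\nu(100B_P)\le C_0\nu(B_P)$, or satisfies
\[
\nu(100B_P)\le C_0^{-q}\,\nu(100^{q+1}B_P)\quad\text{for all integers }q\ge1\text{ with }100^q\le C_0 .
\]

For polynomial growth, the next lemma is essentially contained in \cite{CP}. We include the proof for upper doubling measures.

\begin{lemma}\label{lem:filt}
Let $\nu$ be upper doubling on $\R^n$, with dominating function $\Lambda$ and support of diameter less than $1$. Some set of full measure carries a filtration in which every cube $Q$ has a ball $B_Q=B(z_Q,r_Q)$ with the following properties, where $Q^*=30B_Q$:
\begin{enumerate}
\item[(i)] $Q\subset28B_Q$ and $\nu(100B_Q)\lesssim\nu(Q)$;
\item[(ii)] $r_Q\le10^{-4}r_{\wh Q}$ and $Q^*\subset\wh Q^*$;
\item[(iii)] the function $\rho_Q(x)=\Lambda(z_Q,|x-z_Q|)^{-1}$ satisfies $\int_{\wh Q^*\setminus Q^*}\rho_Q\,d\nu\lesssim1$.
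\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa=1+\max\{n,\log_2C_\Lambda\}$. Choose an integer $q\ge1$ with $q^2\ge\kappa(2q+2)$, and take $C_0=100^q$ and $A_0=10^4C_0^2$. Then $C_0^{-q}\le A_0^{-\kappa}$. If $P^+\in\mathscr P_{t-1}$ contains $P\in\mathscr P_t$, then $100^{q+1}B_P\subset100B_{P^+}$. Hence
\begin{equation}\label{eq:decay}
\nu(100B_P)\le A_0^{-\kappa}\,\nu(100B_{P^+})\qquad\text{if $P$ is not doubling}.
\end{equation}

The partition $\mathscr P_0$ consists of one cell, which is doubling. The partition $\mathscr P_t$ has $O(A_0^{tn})$ cells, because their centers are $A_0^{-t}$-separated. By \eqref{eq:decay}, the points whose cells are non-doubling in all generations $t_0<t'\le t$ form a set of measure $O(A_0^{tn-\kappa(t-t_0)})$. This tends to $0$ as $t\to\infty$. So almost every point lies in infinitely many doubling cells, and we keep only those points.

The cubes are the doubling cells. The children of a cube are the maximal doubling cells of later generation contained in it. Properties (i) and (ii) are immediate.

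For (iii), let $\wh Q=P_0\supset P_1\supset\dots\supset P_s=Q$ be the chain of cells, with $P_j\in\mathscr P_{t+j}$. For $0\le j<s$, \eqref{eq:decay} gives
\[
\nu(100B_{P_j})\le A_0^{-\kappa j}\nu(100B_{P_0})\lesssim A_0^{-\kappa j}\Lambda(z_Q,A_0^{-t}).
\]
Outside $30B_{P_{j+1}}$ we have $|x-z_Q|\ge A_0^{-t-j-1}$, and therefore
\[
\rho_Q(x)\lesssim A_0^{(\kappa-1)j}\Lambda(z_Q,A_0^{-t})^{-1}.
\]
So the integral of $\rho_Q$ over $30B_{P_j}\setminus30B_{P_{j+1}}$ is $O(A_0^{-j})$. Summing in $j$ proves (iii).
\end{proof}

From now on each $\mu_i$ carries this filtration. The diameters of the cubes tend to zero, so $\mathrm E^1_N\cdots\mathrm E^d_Nf\to f$ in $L^2(\mu)$. These averages do not increase $L^p$ norms, nor $\Phi_\lambda$, because $t\log(e+t)$ is convex. It is therefore enough to prove both theorems for $N$-measurable $f\in L^2(\mu)$.

For a rectangle $R$, let $R^*=I_1^*\times\dots\times I_d^*$. We claim that
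\begin{equation}\label{eq:star}
\mu\Big(\bigcup_{R\subset E}R^*\Big)\lesssim\mu(E).
\end{equation}
Indeed, let $M_i^*g(x_i)=\sup\{\av{|g|}_Q:x_i\in Q^*\}$. By Lemma \ref{lem:filt}(i), $\mu_i(3Q^*)\lesssim\mu_i(Q)$. Vitali's covering lemma then shows that $M_i^*$ is of weak type $(1,1)$, so it is bounded on $L^2$. On the union in \eqref{eq:star} we have $M_1^*\cdots M_d^*1_E\ge1$, and the claim follows.

\subsection{Tails of the building blocks}

For a cube $I$ of $X_i$, let
\[
A_0(I)=I^*,\qquad A_k(I)=(I^{(k)})^*\setminus(I^{(k-1)})^*\quad(k\ge1).
\]
Intersected with $X_i$, these sets form a partition of $X_i$. Put $\omega_1=\omega_2=1$ and $\omega_k=\omega(2^{-k})$ for $k\ge3$. The hypotheses of Theorems \ref{thm:end} and \ref{thm:Lp} imply, respectively,
\[
\sum_kk\,\omega_k<\infty\qquad\text{and}\qquad\sum_kk^{1/2}\omega_k<\infty .
\]

For $u\in L^2(\mu_\sigma)$ and a measurable set $E$ in the variables of $\sigma$, define
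\[
[u]_E=\sup\int_E|Uu|\,d\mu_\sigma .
\]
The supremum runs over all separable Hilbert spaces $H$ and all $U$ in the unit ball of $\CZ_\sigma(H)$. We write $[u]$ when $E$ is the whole space. If $\sigma=\emptyset$, then $u$ is a scalar and $[u]=|u|$.

\begin{lemma}\label{lem:tail}
Let $i\notin\sigma$, let $I$ be a cube of $X_i$ and let $k\ge1$. Then
\[
[\beta_I\otimes u]_{A_k(I)\times E}\lesssim\omega_k\,\mu_i(I)\,[u]_E .
\]
\end{lemma}

\begin{proof}
Let $T$ be in the unit ball of $\CZ_{\sigma\cup\{i\}}(H)$, with kernel $K=K_i$. Put $P=I^{(k-1)}$, so that $A_k(I)=\wh P^*\setminus P^*$. If $x\notin P^*$ and $y\in P$, then $|x-y|\ge|x-z_P|/15\ge2r_P$. Hence
\begin{equation}\label{eq:size}
\|K(x,y)\|_{\CZ}\lesssim\rho_P(x).
\end{equation}

Suppose that $k\ge2$, and let $x\in A_k(I)$ and $y,y'\in\wh I$. If $k\ge3$, Lemma \ref{lem:filt}(ii) gives $|y-y'|\le56r_{\wh I}\le2^{-k}|x-y|$. Using the smoothness of $K$ in that case, and \eqref{eq:size} when $k=2$, we get
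\[
\|K(x,y)-K(x,y')\|_{\CZ}\lesssim\omega_k\,\rho_P(x).
\]
The function $\beta_I$ is supported in $\wh I$, has mean zero, and satisfies $\|\beta_I\|_1\le2\mu_i(I)$. Subtracting $K(x,y')$ for a fixed $y'\in\wh I$, we obtain for almost every $x\in A_k(I)$
\[
\int_E|T(\beta_I\otimes u)(x,\cdot)|\,d\mu_\sigma\lesssim\omega_k\,\rho_P(x)\,\mu_i(I)\,[u]_E .
\]
Integration in $x$ and Lemma \ref{lem:filt}(iii) finish this case.

For $k=1$ we estimate the two terms of $\beta_I$ separately. The term $1_I$ is handled as above, with \eqref{eq:size} in place of the smoothness estimate.

For the other term, given $\varphi\in L^2(\mu_i)$, regard $T_\varphi u=T(\varphi\otimes u)$ as a function of the variables in $\sigma$ with values in $H'=L^2(\mu_i;H)$. Then $T_\varphi\in\CZ_\sigma(H')$, with norm at most $\|\varphi\|_2\|T\|_{\CZ}$. This follows by induction on $|\sigma|$, since the kernel of $T_\varphi$ in the direction $j\in\sigma$ is $K_j(x_j,y_j)_\varphi$. Take $\varphi=1_{\wh I}$. By Cauchy--Schwarz in $x_i$ and Lemma \ref{lem:filt}(i),
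\[
\int_{\wh I^*\times E}|T(1_{\wh I}\otimes u)|\le\mu_i(\wh I^*)^{1/2}\int_E|T_\varphi u|_{H'}\,d\mu_\sigma\lesssim\mu_i(\wh I)\,[u]_E .
\]
It remains to multiply by the coefficient $\mu_i(I)/\mu_i(\wh I)$.
\end{proof}

\subsection{An inclusion--exclusion identity}

Fix an $N$-measurable set $\Omega_0$, and let $\Omega^*$ be the union of the sets $R^*$ with $R\subset\Omega_d$. By \eqref{eq:star}, $\mu(\Omega^*)\lesssim\mu(\Omega_0)$.

For a vector $\kk=(k_1,\dots,k_d)$ of nonnegative integers, put
\[
\sigma(\kk)=\{i:k_i>0\},\qquad \omega_\kk=\prod_{i\in\sigma(\kk)}\omega_{k_i}.
\]
For $\tau\subset\sigma(\kk)$, let $\kk_\tau$ be obtained from $\kk$ by replacing the entries outside $\tau$ by zero. For a rectangle $R$, put
\[
R^{(\kk)}=\prod_iI_i^{(k_i)},\qquad A_\kk(R)=\{x\in X:x_i\in A_{k_i}(I_i)\text{ for all }i\in\sigma(\kk)\}.
\]
For $R\subset\Omega_0$ we define integers $\gamma_\kk(R)$ recursively by
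\[
\gamma_\kk(R)=
\begin{cases}
0&\text{if }R^{(\kk)}\subset\Omega_{|\sigma(\kk)|},\\[2pt]
1-\sum_{\tau\subsetneq\sigma(\kk)}\gamma_{\kk_\tau}(R)&\text{otherwise.}
\end{cases}
\]
Then $\gamma_0(R)=0$, and $|\gamma_\kk(R)|$ is bounded in terms of $d$ only.

\begin{lemma}\label{lem:IE}
Let $R\subset\Omega_0$.
\begin{enumerate}
\item[(i)] On $X\setminus\Omega^*$ we have $\sum_{\kk\ne0}\gamma_\kk(R)1_{A_\kk(R)}=1$.
\item[(ii)] If $\gamma_\kk(R)\ne0$ and $i\in\sigma(\kk)$, there is $\tau\subset\sigma(\kk)\setminus\{i\}$ such that
\[
R^{(\kk_\tau)}\subset\Omega_{|\tau|},\qquad R^{(\kk_{\tau\cup\{i\}})}\not\subset\Omega_{|\tau|+1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given $x\notin\Omega^*$, define $\kk$ by the conditions $x_i\in A_{k_i}(I_i)$, $1\le i\le d$. Then $x\in(R^{(\kk)})^*$, so $R^{(\kk)}\not\subset\Omega_d$. By the recursion, $\sum_{\tau\subset\sigma(\kk)}\gamma_{\kk_\tau}(R)=1$. This is (i), because $x\in A_{\kk'}(R)$ exactly when $\kk'$ is one of the vectors $\kk_\tau$.

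For (ii), choose $\tau\subset\sigma(\kk)\setminus\{i\}$ minimal with $\gamma_{\kk_{\tau\cup\{i\}}}(R)\neq0$. Then $R^{(\kk_{\tau\cup\{i\}})}\not\subset\Omega_{|\tau|+1}$, and minimality gives
\[
0\ne\gamma_{\kk_{\tau\cup\{i\}}}(R)=1-\sum_{\tau'\subset\tau}\gamma_{\kk_{\tau'}}(R).
\]
If $R^{(\kk_\tau)}$ were not contained in $\Omega_{|\tau|}$, the last sum would equal $1$.
\end{proof}

Let $a$ be a finitely supported sequence indexed by the rectangles in $\Omega_0$, and let $T$ be in the unit ball of $\CZ_{\{1,\dots,d\}}(H)$. Multiply the identity in Lemma \ref{lem:IE}(i) by $a_RT\beta_R$ and sum in $R$.

For fixed $\kk$, write $R=P\times P'$, where $P$ collects the sides with index in $\sigma=\sigma(\kk)$. The set $A_\kk(R)$ depends only on $P$. We may therefore sum in $P'$ inside $T$ and apply Lemma \ref{lem:tail} once for each $i\in\sigma$. The result is
\begin{equation}\label{eq:master}
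\int_{X\setminus\Omega^*}\Big|T\sum_Ra_R\beta_R\Big|\,d\mu
\lesssim\sum_{\kk\ne0}\omega_\kk\sum_P\mu_\sigma(P)\Big[\sum_{P'}\gamma_\kk(P\times P')\,a_{P\times P'}\,\beta_{P'}\Big].
\end{equation}

\subsection{Hardy space and $L^p$ estimates}

\begin{proposition}\label{prop:H1}
Assume that $\sum_kk^{1/2}\omega_k<\infty$. For every finitely supported sequence $a$,
\[
\Big[\sum_Ra_R\beta_R\Big]\lesssim\|a\|_{t^1}.
\]
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. By Lemma \ref{lem:split} with $W=X$, it suffices to show that
\begin{equation}\label{eq:atom}
\Big[\sum_Ra_R\beta_R\Big]\lesssim\mu(\Omega_0)^{1/2}\,\alpha,\qquad \alpha=\Big(\sum_R|a_R|^2\mu(R)\Big)^{1/2},
\end{equation}
whenever $a$ is supported on the rectangles contained in an $N$-measurable set $\Omega_0$.

Let $T$ be in the unit ball of $\CZ_{\{1,\dots,d\}}(H)$. The integral of $|T\sum a_R\beta_R|$ over $\Omega^*$ has the required size, by Cauchy--Schwarz, \eqref{eq:bessel} and \eqref{eq:star}. Outside $\Omega^*$ we use \eqref{eq:master}.

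Fix $\kk\neq0$ and put $\sigma=\sigma(\kk)$. Let $U_P$ be the union of the $P'$ with $P\times P'\subset\Omega_0$ and $\gamma_\kk(P\times P')\neq0$. The brackets in \eqref{eq:master} involve fewer than $d$ parameters. By the induction hypothesis and Cauchy--Schwarz, the sum over $P$ there is at most a constant times
\[
\alpha\,\Big(\sum_P\mu(P\times U_P)\Big)^{1/2}.
\]

For $i\in\sigma$, let $\mathcal N_i(x)$ be the number of integers $m$ such that $x$ lies in a rectangle $R\subset\Omega_0$ with $\gamma_\kk(R)\ne0$ whose $i$-th side has generation $m$. Then
\[
\sum_P1_{P\times U_P}\le\prod_{i\in\sigma}\mathcal N_i .
\]
Taking $x_i$ as the distinguished variable, put
\[
W_{j,m}=\bigcup_{I\in\dd_m}I\times W_{k_i}(\Omega_j,I),\qquad 0\le j<d .
\]
Let $R$ be as in the definition of $\mathcal N_i$, and let $\tau$ be given by Lemma \ref{lem:IE}(ii). By Lemma \ref{lem:slice}(ii), $W_{|\tau|,m}$ covers at least half of the rectangle $R^{(\kk_\tau)}\supset R$. Therefore
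\[
\mathcal N_i\le4\sum_{j<d}\sum_m\big(M1_{W_{j,m}}\big)^2 .
\]

Put $q=|\sigma|$. The boundedness of $M$ on $L^{2q}(\ell^2)$ and Lemma \ref{lem:slice}(i) give
\[
\|\mathcal N_i\|_q\lesssim\sum_{j<d}\Big\|\sum_m1_{W_{j,m}}\Big\|_q\lesssim k_i\,\mu(\Omega_0)^{1/q}.
\]
By H\"older's inequality,
\[
\sum_P\mu(P\times U_P)\lesssim\mu(\Omega_0)\prod_{i\in\sigma}k_i .
\]
Since $\sum_{\kk\ne0}\prod_{i\in\sigma(\kk)}k_i^{1/2}\omega_{k_i}<\infty$, this proves \eqref{eq:atom}.
\end{proof}

By \eqref{eq:bessel} and Fatou's lemma, the proposition extends to all sequences with $\sum|a_R|^2\mu(R)<\infty$.

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
Let $f\in L^2(\mu)$ be $N$-measurable, let $\lambda>0$, and put $\Omega=\{Sf>\lambda\}$. Write $f=g+b$, where $b$ is the sum of $c_R\beta_R$ over $R\subset\wt\Omega$. As in the proof of Theorem \ref{thm:CZ}(a),
\[
\|g\|_2^2\le2\int_{X\setminus\Omega}(Sf)^2\,d\mu .
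\]
Proposition \ref{prop:H1} gives
\[
\|Tb\|_1\lesssim\int_{\wt\Omega}Sf\,d\mu\le\int_\Omega Sf\,d\mu+\lambda\mu(\wt\Omega)\lesssim\int_\Omega Sf\,d\mu .
\]
Consequently,
\[
\mu\{|Tf|>\lambda\}\lesssim\int\min\Big\{\frac{Sf}\lambda,\Big(\frac{Sf}\lambda\Big)^2\Big\}\,d\mu .
\]
For $1<p<2$, integration against $\lambda^{p-1}d\lambda$ yields $\|Tf\|_p\lesssim\|Sf\|_p\lesssim\|f\|_p$. The reductions in Section \ref{sub:filt} give the general case. For $p>2$ we apply this result to $T^*$ and use duality.
\end{proof}

\subsection{The endpoint estimate}

\begin{proof}[Proof of Theorem \ref{thm:end}]
By Section \ref{sub:filt} we may assume that $f$ is $N$-measurable. Let $f=g+b$ and $\Omega_0$ be given by Theorem \ref{thm:CZ}. Then
\[
\mu\{|Tf|>\lambda\}\le\frac4{\lambda^2}\|Tg\|_2^2+\mu(\Omega^*)+\frac2\lambda\int_{X\setminus\Omega^*}|Tb|\,d\mu .
\]
The first two terms are $\lesssim\Phi_\lambda(f)$, by Theorem \ref{thm:CZ}(a) and \eqref{eq:star}.

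For $d=2$ and $k,l\ge1$, the definition of $\gamma$ says that
\[
\gamma_{(k,0)}=1_{\mathcal E^1_k},\qquad \gamma_{(0,l)}=1_{\mathcal E^2_l},\qquad |\gamma_{(k,l)}|=1_{\mathcal C_{k,l}}.
\]
Apply \eqref{eq:master} with $a_R=c_R$ on a finite family of rectangles in $\Omega_0$.

For $\kk=(k,0)$ and $\kk=(0,l)$, the brackets are bounded by $t^1$ norms, by Proposition \ref{prop:H1} in one parameter. Their sums are controlled by Theorem \ref{thm:CZ}(b). For $\kk=(k,l)$, the brackets are absolute values, and their sum is controlled by Theorem \ref{thm:CZ}(c).

These bounds do not depend on the finite family. Letting it exhaust the rectangles in $\Omega_0$, and using \eqref{eq:bessel} and Fatou's lemma, we get
\[
\int_{X\setminus\Omega^*}|Tb|\,d\mu\lesssim\Big(\sum_kk\,\omega_k+\sum_{k,l}k\,l\,\omega_k\omega_l\Big)\lambda\,\Phi_\lambda(f)\lesssim\lambda\,\Phi_\lambda(f).
\]
This completes the proof.
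\end{proof}

\section{Further results}\label{sec:further}

\subsection{Product $\mathrm{BMO}$}

Let the measures be compactly supported and equipped with the filtrations of Lemma \ref{lem:filt}. Suppose that $\omega$ is as in Theorem \ref{thm:Lp} and that $\|T\|_{\CZ}\le1$. Applying Proposition \ref{prop:H1} to $a=c(f)$ gives the Hardy space estimate
\[
\|Tf\|_{L^1(\mu)}\lesssim\|Sf\|_{L^1(\mu)},\qquad f\in L^2(\mu).
\]
Moreover, $\int h\,\beta_R\,d\mu=c_R(h)\mu(R)$ for every $h\in L^2(\mu)$. The dual form of \eqref{eq:atom} is therefore
\[
\sum_{R\subset E}|c_R(T^*g)|^2\,\mu(R)\lesssim\|g\|_{L^\infty(\mu)}^2\,\mu(E)
\]
for every measurable set $E$. Thus $T^*$ maps $L^\infty(\mu)$ into the martingale product $\mathrm{BMO}$ space, in any number of parameters. For two parameters, a related Carleson condition involving good dyadic cubes appears in \cite{HM}.

\subsection{Optimality}

Let $T$ be the double Hilbert transform on $\R^2$, and let $f=t\,1_{[0,t^{-1/2}]^2}$ with $t$ large. For $x_1,x_2>2t^{-1/2}$ we have $|Tf(x)|\ge(\pi^2x_1x_2)^{-1}$. Hence $|\{|Tf|>1\}|\gtrsim\log t$. On the other hand, $\int\phi(|f|)=\phi(t)/t$ for any function $\phi$ with $\phi(0)=0$. So $t\log(e+t)$ cannot be replaced in Theorem \ref{thm:end} by a function of smaller order at infinity.

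For $d\ge3$ one expects the analogue of Theorem \ref{thm:end} with $t\log^{d-1}(e+t)$. The inequality \eqref{eq:master} holds for every $d$. What is missing is a version of Theorem \ref{thm:CZ}(c) that loses only $d-1$ logarithms, and we do not prove one here.

\end{document}
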